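# Continuous images of generalized Baire spaces: a sharp theorem at ω₁ and three questions of Lücke and Schlicht

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lücke and Schlicht proved that if $\kappa=\kappa^{<\kappa}$ is uncountable, then some nonempty closed subset of ${}^\kappa\kappa$ is not a continuous image of ${}^\kappa\kappa$. We weaken the hypothesis and strengthen the conclusion: we embed $(\mathcal P(\kappa),\subseteq)$ into the closed sets ordered by continuous surjections. For $\kappa=\omega_1$, their hypothesis is CH. Ours is $2^{\aleph_0}<2^{\aleph_1}$, which is also necessary. We also answer the three questions that close their paper, one of them assuming an inaccessible cardinal.

## 1. Introduction

Throughout, $\kappa$ is regular and uncountable, so $\kappa^{<\kappa}=2^{<\kappa}$. We write $\mathfrak c=2^{\aleph_0}$, and $\mu\ge2$ is a cardinal. The space ${}^\kappa\mu$ has basic open sets $N_s=\{x:s\subseteq x\}$ for $s\in{}^{<\kappa}\mu$. Write $X\preceq Y$ if $X$ is a continuous image of $Y$.

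### Known results

Lücke and Schlicht [LS1, Theorem 1.5] proved:

> If $\kappa^{<\kappa}=\kappa$, there is a nonempty closed $X\subseteq{}^\kappa\kappa$ with $X\not\preceq{}^\kappa\kappa$.

They observed in [LS2] that there is no such set if $2^{<\kappa}=2^\kappa$. In the range $\kappa<2^{<\kappa}<2^\kappa$, examples were known from additional assumptions:

- The universe is an extension by a Cohen real or, more generally, has a suitable inner model that misses a real [LS1, Theorems 1.19 and 7.2].
- There is a tree with more than $\kappa^{<\kappa}$ branches and no Cantor subtree, such as a suitable Kurepa tree [LS2, Theorem 1.1 and §2].

Lambie-Hanson and Stejskalová [LHS] continued the study of Kurepa trees as continuous images.

### The main theorem

Consider the following condition.

> $(*)_\kappa$: There is a family $\mathcal C$ of fewer than $\mathfrak c$ bounded subsets of $\kappa$ such that $2^{|a|}\le\mathfrak c$ for all $a\in\mathcal C$, and every countable subset of $\kappa$ is contained in a member of $\mathcal C$.

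It holds if $\kappa<\mathfrak c=2^{<\kappa}$: take the ordinals below $\kappa$. It also holds if $\kappa=\aleph_n<\mathfrak c$ with $0<n<\omega$, since $[\omega_n]^{\aleph_0}$ has a cofinal subset of size $\aleph_n$. In particular, $\neg$CH implies $(*)_{\omega_1}$.

**Theorem 1.** *Suppose that $2^{<\kappa}<2^\kappa$, and that either $\kappa^{<\kappa}=\kappa$ or $(*)_\kappa$ holds. Then there are nonempty closed sets $X_A\subseteq{}^\kappa\kappa$, for $A\subseteq\kappa$, such that $X_\emptyset$ is homeomorphic to ${}^\kappa\kappa$ and*
$$X_A\preceq X_B\iff A\subseteq B.$$

In particular, there are $2^\kappa$ nonempty closed sets, none of which is a continuous image of another or of ${}^\kappa\kappa$.

**Corollary 2.** *Let $\kappa=\omega_1$ or, more generally, let $2^{<\kappa}\le\max(\kappa,\mathfrak c)$. The following are equivalent:*

1. *$2^{<\kappa}<2^\kappa$.*
2. *The conclusion of Theorem 1 holds.*
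3. *Some nonempty closed subset of ${}^\kappa\kappa$ is not a continuous image of ${}^\kappa\kappa$.*

The conclusion of the next theorem was obtained in [LS1, Theorem 1.19] after adding a Cohen real. At $\omega_1$, we obtain it from $\neg$CH alone.

**Theorem 3.** *If $(*)_\kappa$ holds, there is a closed $K\subseteq{}^\kappa2$ such that, for every $\mu$, we have $K\preceq{}^\kappa\mu$ if and only if $\mu^{<\kappa}\ge2^\kappa$.*

### The three questions

Assume $\kappa^{<\kappa}=\kappa$. We use the following classes of subsets of ${}^\kappa\kappa$ from [LS1].

- $C^{\kappa,\mu}$ and $C^{\kappa,\mu}_{cl}$ consist of the continuous images of ${}^\kappa\mu$ and of its closed subsets, respectively. Put $\mathbf\Sigma^1_1=C^{\kappa,\kappa}_{cl}$.
- $I^\kappa$ and $I^\kappa_{cl}$ consist of the injective continuous images of ${}^\kappa\kappa$ and of its closed subsets, respectively.
- $S^{L,\kappa}_1$ consists of the sets $\{x:L[x,z]\models\varphi(x,z)\}$, where $z\in{}^\kappa\kappa$ and $\varphi$ is $\Sigma_1$.

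Let $\mathrm{Club}_\kappa$ be the set of $x\in{}^\kappa\kappa$ that are zero on a club.

Question 8.2 of [LS1] asks whether $\mathrm{Club}_\kappa\in I^\kappa$ is consistent. It is.

**Theorem 4.** *If $\kappa^{<\kappa}=\kappa$, then $\mathrm{Club}_\kappa\in I^\kappa$ if and only if $\mathrm{Club}_\kappa\in I^\kappa_{cl}$. In particular, $V=L$ implies $\mathrm{Club}_\kappa\in I^\kappa$.*

Question 8.3 asks whether $C^{\kappa,\kappa^+}\subseteq I^\kappa_{cl}$ is consistent. It is.

**Theorem 5.** *Suppose $\kappa^{<\kappa}=\kappa$ and $2^\kappa=\lambda=\lambda^{<\lambda}$. There is a ${<}\kappa$-closed, $\kappa^+$-cc forcing extension in which*
$$C^{\kappa,\mu}_{cl}=\mathbf\Sigma^1_1=I^\kappa_{cl}$$
*for all $\mu\ge\kappa$ with $\mu^{<\kappa}<\lambda$.*

To answer the question, first add $\kappa^{++}$ Cohen subsets of $\kappa$ to a model of GCH. Then apply the theorem with $\lambda=\kappa^{++}$ and $\mu=\kappa^+$.

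Question 8.1 asks whether $\mathbf\Sigma^1_1=S_1^{L,\kappa}$ implies that ${}^\kappa\kappa\subseteq L[x]$ for some $x\subseteq\kappa$. Given an inaccessible cardinal, it does not.

**Theorem 6.** *If $\kappa$ is inaccessible in $L$, there is a ${<}\kappa$-closed forcing extension of $L$ in which $\mathbf\Sigma^1_1=S_1^{L,\kappa}$, but ${}^\kappa\kappa\not\subseteq L[x]$ for every $x\subseteq\kappa$.*

## 2. Proofs of Theorems 1 and 3

For $Y\subseteq{}^\kappa\mu$, let $T(Y)=\{y{\restriction}\alpha:y\in Y,\ \alpha<\kappa\}$. Let $\mathrm{Van}(Y)$ be the set of limit $\delta<\kappa$ for which some $s\in{}^\delta\mu\setminus T(Y)$ has all its proper initial segments in $T(Y)$. Thus $\mathrm{Van}({}^\kappa\mu)=\emptyset$. Put $S^\kappa_\omega=\{\delta<\kappa:\mathrm{cf}\,\delta=\omega\}$.

We use three elementary facts.

**(F1)** A nonempty clopen subset of a space is a retract of that space.

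**(F2)** If $\mu^{<\kappa}\ge2^\kappa$, every nonempty subset of ${}^\kappa\kappa$ is a continuous image of ${}^\kappa\mu$. Indeed, $\mathrm{cf}(2^\kappa)>\kappa$, so $|{}^\gamma\mu|\ge2^\kappa$ for some $\gamma<\kappa$. Take a surjection that is constant on $N_s$ for each $s\in{}^\gamma\mu$.

**(F3)** If $E\subseteq\kappa$ is stationary and $\Theta$ is large, any finitely many given parameters belong to some $M\prec H_\Theta$ with $M\cap\kappa\in E$.

### 2.1. The case $\kappa^{<\kappa}=\kappa$

We localize the rank argument of [LS1, Lemma 2.4] to a stationary set.

**Lemma 7.** *Assume $\kappa^{<\kappa}=\kappa$, and let $E\subseteq S^\kappa_\omega$. There is a nonempty closed $Z_E\subseteq{}^\kappa\kappa$ such that:*

1. *$\mathrm{Van}(Z_E)\subseteq E$.*
2. *If $Y\subseteq{}^\kappa\kappa$ and $Z_E\preceq Y$, then $E\setminus\mathrm{Van}(Y)$ is nonstationary.*

*Proof.* Identify the alphabet $\kappa$ with $[\kappa]^{<\kappa}$, and consider sequences $x$ with $x(\alpha)\subseteq\alpha$ for all $\alpha<\kappa$. A *path* in $x$ is a sequence $\langle\beta_n:n<\omega\rangle$ with $\beta_n\in x(\beta_{n+1})$ for all $n$. Let $Z_E$ consist of those $x$ that have no path with supremum in $E$. Paths are bounded in $\kappa$, so $Z_E$ is closed.

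For (1), let $s$ have limit length $\delta\notin E$, with all proper initial segments in $T(Z_E)$. Extend $s$ by empty sets to a sequence $x$ of length $\kappa$. A path in $x$ has supremum $\varepsilon\le\delta$. If $\varepsilon\in E$, then $\varepsilon<\delta$, contradicting $s{\restriction}\varepsilon\in T(Z_E)$. Hence $x\in Z_E$.

Let $R$ be the set of bijections from $\kappa$ onto ordinals. For $r\in R$, put
$$x_r(\alpha)=\{\beta<\alpha:r(\alpha)<r(\beta)\}.$$
There are no paths in $x_r$, so $x_r\in Z_E$.

For (2), let $f:Y\to Z_E$ be a continuous surjection, and choose $y_r\in Y$ with $f(y_r)=x_r$. Call $(s,\beta)\in{}^{<\kappa}\kappa\times\kappa$ *good* if $\{r(\beta):r\in R,\ s\subseteq y_r\}$ is unbounded in $\kappa^+$. The pair $(\emptyset,0)$ is good.

*Claim.* If $(s,\beta)$ is good and $\gamma<\kappa$, there is a good $(s',\beta')$ such that $s\subseteq s'$, both $\mathrm{lh}(s')$ and $\beta'$ exceed $\gamma$, and $\beta\in f(y)(\beta')$ for all $y\in Y\cap N_{s'}$.

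Given $\zeta<\kappa^+$, choose $r$ with $s\subseteq y_r$ and $r(\beta)\ge\zeta+\kappa$. There are $\kappa$ many $\beta'$ with $\zeta\le r(\beta')<\zeta+\kappa$. Choose one above $\beta$ and $\gamma$. Then $\beta\in x_r(\beta')$. By continuity, a sufficiently long $s'\subseteq y_r$ satisfies all the requirements except perhaps goodness. There are only $\kappa$ pairs $(s',\beta')$, so one pair is chosen for unboundedly many $\zeta$. That pair is good, which proves the claim.

Suppose $E\setminus\mathrm{Van}(Y)$ is stationary. By (F3), take $M$ containing the objects above with $\delta=M\cap\kappa\in E\setminus\mathrm{Van}(Y)$. Fix $\langle\gamma_n:n<\omega\rangle$ cofinal in $\delta$. Apply the claim successively in $M$, with $\gamma=\gamma_n$ at step $n$, to obtain good pairs $(s_n,\beta_n)\in M$.

The union of the $s_n$ has length $\delta$, and $\sup_n\beta_n=\delta$. Since $\delta\notin\mathrm{Van}(Y)$, some $y\in Y$ extends this union. Then $f(y)$ has a path with supremum $\delta\in E$, a contradiction. ∎

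### 2.2. The case $(*)_\kappa$

The pigeonhole argument above fails when $\kappa^{<\kappa}>\kappa$. Instead we use Bernstein colourings with so many colours that each point must omit one. The Cantor scheme below is modelled on [LS1, Theorem 7.1].

**Lemma 8.** *Assume $(*)_\kappa$, and let $E\subseteq S^\kappa_\omega$. There are $\chi\le\mathfrak c$ and nonempty closed sets $K_i$, for $i<\chi$, with union ${}^\kappa2$, such that:*

1. *$\mathrm{Van}(K_i)\subseteq E$.*
2. *If $Y\subseteq{}^\kappa\mu$ and $E\setminus\mathrm{Van}(Y)$ is stationary, then every continuous $f:Y\to K_i$ has range of size at most $\mu^{<\kappa}$.*

*Proof.* Let $\mathcal C$ witness $(*)_\kappa$. Necessarily $|\mathcal C|\ge\kappa$, so we may assume that $a\cap\delta\in\mathcal C$ whenever $a\in\mathcal C$ and $\delta<\kappa$. Put $\chi=|\mathcal C|^+\le\mathfrak c$.

For $a\in\mathcal C$, give ${}^a2$ the ordinary product topology. A continuous map ${}^\omega2\to{}^a2$ is determined by its values on a countable dense set, so there are at most $\mathfrak c$ such maps. Hence there is a colouring
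$$F_a:{}^a2\to\chi$$
that takes every value on the range of every continuous injection ${}^\omega2\to{}^a2$. To construct it, list the pairs (injection, colour) in order type at most $\mathfrak c$. At each step, give the specified colour to an as yet uncoloured point in the range of the specified injection. Colour the remaining points arbitrarily.

Let $K_i$ consist of those $x\in{}^\kappa2$ for which there are no $\varepsilon\in E$ and $a\in\mathcal C$ satisfying
$$a\subseteq\varepsilon,\qquad \sup\{\beta\in a:x(\beta)=1\}=\varepsilon,\qquad F_a(x{\restriction}a)=i.\tag{1}$$
Condition (1) depends only on $x{\restriction}\varepsilon$, so $K_i$ is closed. It contains the zero sequence. For each $x$, the set $\{F_a(x{\restriction}a):a\in\mathcal C\}$ omits some $i<\chi$, and then $x\in K_i$. So the $K_i$ cover ${}^\kappa2$.

Suppose $s$ has limit length $\delta\notin E$ and all its proper initial segments lie in $T(K_i)$. Extend $s$ by zeros to $x$. Any $\varepsilon$ as in (1) is at most $\delta$, hence less than $\delta$. This contradicts $s{\restriction}\varepsilon\in T(K_i)$. Thus $x\in K_i$, proving the first assertion.

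For the second, put $\nu=\mu^{<\kappa}$. Call $s\in{}^{<\kappa}\mu$ *large* if $|f[Y\cap N_s]|>\nu$. Suppose for a contradiction that $\emptyset$ is large.

*Claim.* If $s$ is large and $\gamma<\kappa$, there are $\beta\in(\gamma,\kappa)$, large $s_0,s_1\supseteq s$ of length greater than $\gamma$, and $t_0,t_1\in{}^{\beta+1}2$ such that
$$t_j(\beta)=j\quad\text{and}\quad f[Y\cap N_{s_j}]\subseteq N_{t_j}\qquad(j<2).$$

Let $Y'$ consist of the points of $Y$ all of whose proper initial segments are large. Then $|f[Y\setminus Y']|\le\nu$, so $|f[Y'\cap N_s]|>\nu\ge|{}^{\gamma+1}2|$. Thus there are $y_0,y_1\in Y'\cap N_s$ whose images are distinct but agree on $\gamma+1$. After exchanging them if necessary, there is $\beta>\gamma$ with $f(y_j)(\beta)=j$. Sufficiently long initial segments $s_j\subseteq y_j$ prove the claim.

By (F3), take $M$ containing the objects above with $\delta=M\cap\kappa\in E\setminus\mathrm{Van}(Y)$. Fix $\langle\gamma_n:n<\omega\rangle$ cofinal in $\delta$. Start with $s_\emptyset=\emptyset$. For $u\in{}^n2$, apply the claim in $M$ to $s_u$ and $\gamma_n$. This gives $\beta_u$, $s_{u^\frown j}$ and $t_{u^\frown j}$ in $M$.

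For $c\in{}^\omega2$, the sequence $\bigcup_n s_{c\restriction n}$ has length $\delta\notin\mathrm{Van}(Y)$. It therefore extends to some $y_c\in Y$. Put $x_c=f(y_c)$. Then
$$x_c{\restriction}\delta=\bigcup_{n\ge1}t_{c\restriction n},\qquad x_c(\beta_{c\restriction n})=c(n).$$

Choose $a\in\mathcal C$ with $\{\beta_u:u\in{}^{<\omega}2\}\subseteq a\subseteq\delta$. The map $c\mapsto x_c{\restriction}a$ is continuous by the first equation and injective by the second. Restrict it to the Cantor set $P=\{c:\forall n\ c(2n)=1\}$. By the choice of $F_a$, some $c\in P$ satisfies $F_a(x_c{\restriction}a)=i$. Moreover, $x_c$ has value $1$ at the ordinals $\beta_{c\restriction 2n}\in a$, and we may take the $\gamma_n$ increasing, so these ordinals are cofinal in $\delta$. Thus (1) holds with $\varepsilon=\delta$, contradicting $x_c\in K_i$. ∎

### 2.3. Conclusion

*Proof of Theorem 1.* In both cases there are sets $Z_E$ with the properties listed in Lemma 7. Under $(*)_\kappa$, we have $\chi\le2^{<\kappa}<2^\kappa$, so some $K_i$ from Lemma 8 has size greater than $\kappa^{<\kappa}$. Take that set as $Z_E$.

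Fix pairwise disjoint stationary sets $E_i\subseteq S^\kappa_\omega$ for $i<\kappa$, and put
$$X_A=N_{\langle0\rangle}\cup\bigcup_{i\in A}\{\langle i+1\rangle^\frown x:x\in Z_{E_i}\}.$$
These sets are closed, and $X_\emptyset$ is homeomorphic to ${}^\kappa\kappa$. Since $1+\delta=\delta$ for infinite $\delta$, we have $\mathrm{Van}(X_A)\subseteq\bigcup_{i\in A}E_i$.

If $A\subseteq B$, then $X_A\preceq X_B$ by (F1). Conversely, suppose $X_A\preceq X_B$ and $i\in A$. By (F1), $Z_{E_i}\preceq X_B$. Hence $E_i$ meets $\mathrm{Van}(X_B)$, and so $i\in B$. ∎

*Proof of Corollary 2.* Either $2^{<\kappa}=\kappa$ or $\kappa<\mathfrak c=2^{<\kappa}$. So Theorem 1 gives (1)⇒(2). The set $X_{\{0\}}$ gives (2)⇒(3), and (F2) gives (3)⇒(1). ∎

*Proof of Theorem 3.* Apply Lemma 8 with $E=S^\kappa_\omega$. Choose distinct $r_i\in{}^\omega2$ for $i<\chi$, and let
$$K=\{r_i{}^\frown x:i<\chi,\ x\in K_i\}.$$
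This set is closed. If $K\preceq{}^\kappa\mu$, then each $K_i\preceq{}^\kappa\mu$ by (F1), so $|K_i|\le\mu^{<\kappa}$. Therefore $2^\kappa\le\chi\cdot\mu^{<\kappa}=\mu^{<\kappa}$. The converse is (F2). ∎

## 3. Proof of Theorem 4

We use two results of [LS1], both for $\kappa^{<\kappa}=\kappa$. Every $\kappa$-Borel set belongs to $I^\kappa_{cl}$ (Lemma 1.11). If $V=L$, then $\mathbf\Sigma^1_1=I^\kappa_{cl}$ (Corollary 1.14). Here the $\kappa$-Borel sets are generated from the open sets by complements and unions of size $\kappa$.

Since $\mathrm{Club}_\kappa$ is $\mathbf\Sigma^1_1$, it suffices to assume $\mathrm{Club}_\kappa\in I^\kappa_{cl}$ and prove $\mathrm{Club}_\kappa\in I^\kappa$.

Fix an injection $e:{}^{<\kappa}\kappa\times\kappa\to\kappa$. Define
$$P_{t,\xi}=\{x\in N_t: x(\delta)=0\text{ and }x(\delta+1)=e(t,\xi)\text{ for all limit }\delta\ge\mathrm{lh}(t)\}.$$
These are pairwise disjoint closed subsets of $\mathrm{Club}_\kappa$, each homeomorphic to ${}^\kappa\kappa$. Let $R$ be their union.

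Take a continuous bijection $g:C\to\mathrm{Club}_\kappa$ with $C$ closed. The set $C\setminus g^{-1}[R]$ is $\kappa$-Borel, so $\mathrm{Club}_\kappa\setminus R\in I^\kappa_{cl}$. Passing to the graph of a witnessing map, we obtain a closed $D\subseteq{}^\kappa(\kappa\times\kappa)$ whose first projection is a bijection onto $\mathrm{Club}_\kappa\setminus R$.

Let $\partial$ be the set of minimal nodes $(t,u)$ outside $T(D)$. The complement of $D$ is the disjoint union of the sets $N_{(t,u)}$ for $(t,u)\in\partial$. Choose distinct ordinals $\xi_{t,u}<\kappa$ for these nodes. Define $h$ on ${}^\kappa(\kappa\times\kappa)$ as follows:

- On $D$, it is the first projection.
- On $N_{(t,u)}$, for $(t,u)\in\partial$, it is a homeomorphism onto $P_{t,\xi_{t,u}}$.

The map $h$ is injective, and it is continuous off $D$. Suppose $(x,y)\in D$ and $(x',y')$ agrees with it below $\gamma$. Either $(x',y')\in D$, or it extends some $(t,u)\in\partial$ of length greater than $\gamma$. In both cases $h(x',y')$ extends $x{\restriction}\gamma$. So $h$ is continuous everywhere.

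The part of $\mathrm{Club}_\kappa$ missed by $h$ is the union of the unused sets $P_{t,\xi}$. Add each of them to the domain as a separate clopen summand, mapped by the identity. This gives a continuous bijection onto $\mathrm{Club}_\kappa$ from a nonempty sum of at most $\kappa$ copies of ${}^\kappa\kappa$. Such a sum is homeomorphic to ${}^\kappa\kappa$. ∎

## 4. Proof of Theorem 5

We add a tree whose branches code prescribed objects, each exactly once. Generic tree coding is used in [Lü], and a recursively defined coding forcing in [HL]. A related iteration appears in [Kr]. The argument below is self-contained.

### 4.1. The forcing

Let $\Sigma=\kappa\times{}^{<\kappa}\kappa$, an alphabet of size $\kappa$. A *word* is an element of ${}^{<\kappa}\Sigma$. For a sequence $t$ of letters, let $\sigma(t)$ be the union of their second components. A letter $(v,\emptyset)$ is a *blank*. Given fewer than $\kappa$ words, some blank occurs in none of them.

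We recursively define posets $\mathbb P_\xi$ for $\xi\le\lambda$, and $\mathbb P_\xi$-names $\dot x_\xi$ for elements of ${}^\kappa\kappa$ for $\xi<\lambda$. The names are specified in §4.2. The present subsection works for any choice of them.

A condition in $\mathbb P_\xi$ is a triple $p=(A_p,B_p,t_p)$ satisfying:

1. $A_p$ and $B_p$ are disjoint sets of fewer than $\kappa$ words. The set $A_p$ is nonempty and closed under initial segments.
2. $t_p$ is a function from a subset of $\xi$ of size less than $\kappa$ into $A_p$. No word in $B_p$ extends any $t_p(\eta)$.
3. For $\eta\in\mathrm{dom}(t_p)$, the triple $p{\restriction}\eta=(A_p,B_p,t_p{\restriction}\eta)$ belongs to $\mathbb P_\eta$ and forces $\sigma(t_p(\eta))\subseteq\dot x_\eta$.

Put $q\le p$ if $A_q\supseteq A_p$, $B_q\supseteq B_p$, and $t_q(\eta)$ is defined and extends $t_p(\eta)$ for every $\eta\in\mathrm{dom}(t_p)$.

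In each construction below, clause 3 follows by induction on $\eta$, because the restriction of the new triple extends the restrictions of the given conditions.

**(a) $\mathbb P_\xi$ is ${<}\kappa$-closed.** Given a decreasing sequence $\langle p_i\rangle$ of length less than $\kappa$, put
$$B=\bigcup_iB_{p_i},\qquad t(\eta)=\bigcup_it_{p_i}(\eta),\qquad A=\bigcup_iA_{p_i}\cup\mathrm{ran}(t).$$
A word in $B$ that equals or extends $t(\eta)$ would violate clause 2 for some $p_i$. So $(A,B,t)$ is a lower bound. We call it the *canonical* lower bound.

**(b) $\mathbb P_\xi$ is $\kappa^+$-cc.** Since $\kappa^{<\kappa}=\kappa$, the $\Delta$-system lemma shows that among any $\kappa^+$ conditions there are two, $p$ and $q$, with the same $A$ and $B$ and with $t_p,t_q$ agreeing on their common domain. Then $(A,B,t_p\cup t_q)$ extends both.

**(c) $\mathbb P_\eta$ is a complete suborder of $\mathbb P_\xi$ for $\eta<\xi$.** Restricting a common extension shows that incompatibility is preserved. Now let $p\in\mathbb P_\xi$, and let $q\le p{\restriction}\eta$ in $\mathbb P_\eta$. Choose a blank $\ell$ occurring in no word of $B_q$. Extend $t_q$ to a function $t$ by setting
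$$t(\zeta)=t_p(\zeta)^\frown\ell\qquad(\zeta\in\mathrm{dom}(t_p)\setminus\eta).$$
Then $(A_q\cup\mathrm{ran}(t),B_q,t)$ extends both $p$ and $q$.

**(d) For $\eta<\xi$ and $0<\gamma<\kappa$, it is dense that $t_p(\eta)$ is defined, has length at least $\gamma$, and satisfies $\gamma\subseteq\mathrm{dom}\,\sigma(t_p(\eta))$.** If $t_p(\eta)$ is undefined, first set it to $\langle\ell\rangle$ for a blank $\ell$ not occurring in $B_p$, and add this word to $A_p$. Take $q\le p{\restriction}\eta$ in $\mathbb P_\eta$ deciding $\dot x_\eta{\restriction}\gamma$ to be $s$. Take a common extension $r$ of $p$ and $q$. Append $\gamma$ copies of $(0,s)$ to $t_r(\eta)$, and add the resulting word and its initial segments to $A_r$. By clause 2, none of them lies in $B_r$.

Let $G$ be $\mathbb P_\lambda$-generic, and put $G_\eta=G\cap\mathbb P_\eta$. Define
$$T=\bigcup_{p\in G}A_p,\qquad b_\eta=\bigcup_{p\in G}t_p(\eta),\qquad x_\eta=\dot x_\eta^{G_\eta}.$$
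Write $[T]$ for the closed set of branches of length $\kappa$ through $T$. By (d), $b_\eta\in[T]$ and $\sigma(b_\eta)=x_\eta$.

**(e) $[T]=\{b_\eta:\eta<\lambda\}$.** Suppose $p_0$ forces that $\dot b\in[\dot T]$ differs from every $\dot b_\eta$. Using (a) and (d), choose decreasing conditions $p_n$ and increasing words $w_n$ such that:

- $p_{n+1}$ forces $w_n\subseteq\dot b$;
- $w_n$ is longer than every word in $A_{p_n}$;
- $w_n$ is incomparable with $t_{p_{n+1}}(\eta)$ for every $\eta\in\mathrm{dom}(t_{p_n})$.

This is possible because, at each step, $\dot b$ has to be separated from fewer than $\kappa$ branches.

Let $q$ be the canonical lower bound and let $w=\bigcup_nw_n$. Then $w$ belongs to no $A_{p_n}$ and is incomparable with every $t_q(\eta)$. So $(A_q,B_q\cup\{w\},t_q)$ is a condition. It forces both $w\subseteq\dot b$ and $w\notin\dot T$, a contradiction.

Consequently, $\sigma$ maps $[T]$ into ${}^\kappa\kappa$. It is continuous there, since each proper initial segment of $\sigma(b)$ is contained in $\sigma(b{\restriction}\alpha)$ for some $\alpha<\kappa$.

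### 4.2. The names

Identify ${}^\kappa\kappa$ with its square by interleaving. In $V$ we have $|H_\lambda|=\lambda=2^\kappa$. Fix pairwise distinct elements $e_*$ and $e_z$, for $z\in H_\lambda$, of ${}^\kappa\kappa$. Fix a list $\langle(\dot S_\eta,\dot y_\eta):\eta<\lambda\rangle$ in which each member of $H_\lambda\times H_\lambda$ occurs cofinally often.

Let $\dot x_\eta$ name the pair $(e_{\dot S_\eta},y)$ if $\dot S_\eta$ and $\dot y_\eta$ are $\mathbb P_\eta$-names whose values $S$ and $y$ satisfy the following in $V[G_\eta]$:

- $S$ is a subtree of ${}^{<\kappa}(\kappa\times\mu)$ for some $\mu$;
- $y$ belongs to the first projection $\mathrm{proj}[S]$ of $[S]$;
- $(e_{\dot S_\eta},y)\ne x_\zeta$ for all $\zeta<\eta$.

Otherwise let $\dot x_\eta$ name $(e_*,e_*)$.

Work in $V[G]$. Let $\mu\ge\kappa$ with $\mu^{<\kappa}<\lambda$, and let $X\in C^{\kappa,\mu}_{cl}$. Passing to a graph, write $X=\mathrm{proj}[S]$ for a subtree $S$ of ${}^{<\kappa}(\kappa\times\mu)$. By (a), (b) and the regularity of $\lambda$, the tree $S$ has a name $\dot S\in H_\lambda$ that is a $\mathbb P_\eta$-name for all large $\eta<\lambda$.

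Let $D$ be the closed set of $b\in[T]$ for which the first component of $\sigma(b)$ is $e_{\dot S}$. For $b\in D$, let $h(b)$ be the second component. Then $h$ is continuous. By (e) and the definition of the names, $h$ is injective. Its range is contained in $X$, because membership in $\mathrm{proj}[S]$ is upward absolute.

Conversely, let $y\in X$, with a name $\dot y\in H_\lambda$. For all large $\eta$, this is a $\mathbb P_\eta$-name, and $V[G_\eta]$ contains a branch witnessing $y\in\mathrm{proj}[S]$. Choose a large $\eta$ at which $(\dot S,\dot y)$ is listed. Then $(e_{\dot S},y)=x_\zeta$ for some $\zeta\le\eta$, so $y=h(b_\zeta)$.

Thus $X\in I^\kappa_{cl}$. The inclusions $I^\kappa_{cl}\subseteq\mathbf\Sigma^1_1\subseteq C^{\kappa,\mu}_{cl}$ are immediate. ∎

## 5. Proof of Theorem 6

We iterate Kanamori's $\kappa$-Sacks forcing [Ka] and show that every model $L[x]$, for $x\subseteq\kappa$, is a stage of the iteration. This adapts the classical analysis of iterated Sacks forcing and its constructibility degrees [BL, Mi].

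### 5.1. The iteration

Work in $L$, with $\kappa$ inaccessible, and let $\theta=\kappa^+$.

A *Sacks tree* is a nonempty tree $p\subseteq{}^{<\kappa}2$ in which every node extends to a splitting node, and in which both the nodes and the splitting nodes are closed under increasing unions of length less than $\kappa$. Sacks trees are ordered by inclusion.

Enumerate the splitting nodes canonically as $p\langle u\rangle$, for $u\in{}^{<\kappa}2$. Thus $p\langle\emptyset\rangle$ is the least splitting node, $p\langle u^\frown j\rangle$ is the least splitting node extending $p\langle u\rangle^\frown j$, and unions are taken at limits. Let $p_u$ consist of the nodes of $p$ comparable with $p\langle u\rangle$.

Write $q\le_\alpha p$ if $q\subseteq p$ and $q\langle u\rangle=p\langle u\rangle$ whenever $\mathrm{lh}(u)\le\alpha$. The pieces $p_u$, for $u\in{}^{\alpha+1}2$, can be shrunk independently, and the union of the results is a Sacks tree $\le_\alpha p$.

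Let $\langle\mathbb Q_\eta:\eta\le\theta\rangle$ be the iteration of this forcing with supports of size at most $\kappa$. For $F\in[\eta]^{<\kappa}$, write $q\le_{F,\alpha}p$ if $q\le p$ and $q{\restriction}\xi\Vdash q(\xi)\le_\alpha p(\xi)$ for all $\xi\in F$. We use two standard facts (see [Ka]).

- **Closure.** A decreasing sequence of length less than $\kappa$ has a greatest lower bound, given by coordinatewise intersection. If the sequence is $\le_{F,\alpha}$-decreasing, this is a $\le_{F,\alpha}$-lower bound.
- **Fusion.** Suppose $\langle F_\alpha:\alpha<\kappa\rangle$ is an increasing continuous sequence of sets of size less than $\kappa$, that $p_{\alpha+1}\le_{F_\alpha,\alpha}p_\alpha$, and that greatest lower bounds are taken at limits. If $\bigcup_\alpha F_\alpha$ contains the supports of all the $p_\alpha$, then the sequence has a lower bound.

The bound in the second fact is again the coordinatewise intersection: in each coordinate, the splitting node with any given index $u$ eventually stabilizes.

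For a $\mathbb Q_\theta$-generic $G$, let $G_\eta$ be its restriction to $\mathbb Q_\eta$, and let $g_\xi\in{}^\kappa2$ be the generic sequence at stage $\xi$. Then
$$G_\eta=\{p\in\mathbb Q_\eta:\ g_\xi\in[p(\xi)^{G_\xi}]\text{ for all }\xi<\eta\}.\tag{2}$$
Indeed, any node of a Sacks tree can be forced to lie on the generic branch. Hence a condition forcing $p$ into the right-hand side must extend $p$.

For $\rho:F\to{}^{\alpha+1}2$, let $p*\rho$ be obtained by replacing $p(\xi)$ with $p(\xi)_{\rho(\xi)}$ for each $\xi\in F$. If $q\le_{F,\alpha}p$, then $q*\rho\le p*\rho$. By (2), if $p\in G_\eta$, then $p*\rho\in G_\eta$ for exactly one such $\rho$.

### 5.2. The intermediate models

**Lemma 9.** *Suppose $p\in\mathbb Q_\eta$ forces that $\dot x\in{}^\kappa2$ and that $\dot x\notin L[G_\xi]$ for every $\xi<\eta$. Let $\emptyset\ne F\in[\eta]^{<\kappa}$ and $\alpha<\kappa$. There are $q\le_{F,\alpha}p$ and pairwise incomparable $w_\rho\in{}^{<\kappa}2$ of length at least $\alpha$, for $\rho:F\to{}^{\alpha+1}2$, such that $q*\rho\Vdash w_\rho\subseteq\dot x$.*

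*Proof.* Since $\kappa$ is inaccessible, there are fewer than $\kappa$ pairs $\rho\ne\tau$. By closure, it suffices to handle one pair. We can then handle all pairs successively and let $w_\rho$ be the union of the segments obtained for $\rho$.

Let $\xi$ be least with $\rho(\xi)\ne\tau(\xi)$. Then $(p*\rho){\restriction}\xi=(p*\tau){\restriction}\xi$. There are $\beta<\kappa$ and $r^0,r^1\le p*\rho$ such that
$$r^0{\restriction}\xi=r^1{\restriction}\xi\quad\text{and}\quad r^j\Vdash\dot x(\beta)=j.$$
Otherwise, below $p*\rho$, we could compute $x$ in $L[G_\xi]$: the value $x(\beta)$ would be the unique value forced by some $r\le p*\rho$ with $r{\restriction}\xi\in G_\xi$.

Fix $\gamma<\kappa$ above $\alpha$ and $\beta$. Choose $r_\tau\le p*\tau$ deciding $\dot x{\restriction}\gamma$, with $r_\tau{\restriction}\xi\le r^0{\restriction}\xi$. Say it forces $\dot x(\beta)=1-j$. Choose $r_\rho\le r^j$ deciding $\dot x{\restriction}\gamma$, with $r_\rho{\restriction}\xi\le r_\tau{\restriction}\xi$. Finally, replace $r_\tau{\restriction}\xi$ by $r_\rho{\restriction}\xi$. The two conditions now agree below $\xi$ and force different values of $\dot x{\restriction}\gamma$.

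Let $q(\zeta)$ name the following modification of $p(\zeta)$. For each $\pi\in\{\rho,\tau\}$ with $r_\pi{\restriction}\zeta\in G_\zeta$:

- if $\zeta\in F$, replace the piece $p(\zeta)_{\pi(\zeta)}$ by $r_\pi(\zeta)$;
- if $\zeta\notin F$, replace the whole tree by $r_\pi(\zeta)$.

These instructions do not conflict. Below $\xi$ they coincide. At $\xi$ they concern different pieces. Above $\xi$, the conditions $r_\rho{\restriction}\zeta$ and $r_\tau{\restriction}\zeta$ are incompatible.

The support of $q$ has size at most $\kappa$, and $q\le_{F,\alpha}p$. Induction on $\zeta$ gives $(q*\pi){\restriction}\zeta\le r_\pi{\restriction}\zeta$ for both values of $\pi$. So $q$ handles this pair. ∎

**Lemma 10.** *For each $x\in{}^\kappa2$ in $L[G]$, there is $\eta<\theta$ with $L[x]=L[G_\eta]$.*

*Proof.* Let $\eta\le\theta$ be least with $x\in L[G_\eta]$. We may assume $\eta>0$. Take a $\mathbb Q_\eta$-name $\dot x$ for $x$ and a condition $p\in G_\eta$ as in Lemma 9.

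Below any extension of $p$, we can build a fusion sequence $\langle p_\alpha,F_\alpha:\alpha<\kappa\rangle$ in $L$, obtaining $p_{\alpha+1}$ and segments $w^\alpha_\rho$ from Lemma 9. By bookkeeping, we arrange that $J=\bigcup_\alpha F_\alpha$ contains all the supports, and that $J=\eta$ if $\eta<\theta$. By density, some such sequence has a lower bound in $G_\eta$. Fix one.

Let $\rho_\alpha:F_\alpha\to{}^{\alpha+1}2$ be the unique function with $p_{\alpha+1}*\rho_\alpha\in G_\eta$. Then
$$x=\bigcup_{\alpha<\kappa}w^\alpha_{\rho_\alpha}.$$
The value $\rho_\alpha(\xi)$ is determined by $G_{\xi+1}$. So $x\in L[G_{\eta'}]$ whenever $J\subseteq\eta'\le\eta$. As $|J|\le\kappa$ in $L$, minimality gives $\eta<\theta$. Hence $J=\eta$.

Now $\rho_\alpha$ is the unique $\rho$ with $w^\alpha_\rho\subseteq x$. Thus $\langle\rho_\alpha:\alpha<\kappa\rangle\in L[x]$. For $\xi<\eta$,
$$g_\xi=\bigcup\bigl\{p_{\alpha+1}(\xi)^{G_\xi}\langle\rho_\alpha(\xi)\rangle:\ \alpha<\kappa,\ \xi\in F_\alpha\bigr\}.$$
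This equation and (2) recover all $g_\xi$ for $\xi<\eta$, and then $G_\eta$, by a recursion in $L[x]$. ∎

### 5.3. Conclusion

By Lemma 10, no $L[x]$ with $x\subseteq\kappa$ contains $({}^\kappa\kappa)^{L[G]}$, because $g_\eta\notin L[G_\eta]$. By closure, $\kappa$ remains inaccessible in $L[G]$.

The model $L[G]$ is a generic extension of $L[G_\eta]$ by
$$\{r\in\mathbb Q_\theta:r{\restriction}\eta\in G_\eta\}.$$
This poset is ${<}\kappa$-closed in $L[G_\eta]$. Indeed, a decreasing sequence of length less than $\kappa$ belongs to $L$, and its greatest lower bound restricts to a member of $G_\eta$ by (2).

It follows, by Silver's argument, that a subtree of ${}^{<\kappa}\kappa$ in $L[G_\eta]$ with a cofinal branch in $L[G]$ already has one in $L[G_\eta]$. To find it, decide longer and longer initial segments of a name for a branch along a decreasing $\kappa$-sequence of conditions.

In $L[G]$, let $X=\mathrm{proj}[S]$ be a $\mathbf\Sigma^1_1$ set, where $S$ is a subtree of ${}^{<\kappa}(\kappa\times\kappa)$. Let $z\in{}^\kappa2$ code the transitive closure of $\{S\}$. For each $x\in{}^\kappa\kappa$, Lemma 10 shows that $L[x,z]$ is some $L[G_\eta]$. Applying the previous paragraph to the tree $\{u:(x{\restriction}\mathrm{lh}(u),u)\in S\}$ gives
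$$x\in X\iff L[x,z]\models\exists S'\,\exists y\,\bigl(z\text{ codes }S'\text{ and }(x,y)\in[S']\bigr).$$
The formula on the right is $\Sigma_1$ in $x$ and $z$. Hence $\mathbf\Sigma^1_1\subseteq S_1^{L,\kappa}$. The reverse inclusion holds whenever $\kappa^{<\kappa}=\kappa$, since $S_1^{L,\kappa}\subseteq I^\kappa_{cl}$ by [LS1, Theorem 1.12]. ∎

## 6. What remains open

We do not know whether $2^{<\kappa}<2^\kappa$ alone yields, for every regular uncountable $\kappa$, a nonempty closed set that is not a continuous image of ${}^\kappa\kappa$. The first case not covered here is $\kappa=\omega_2$ with $2^{\aleph_0}\le\aleph_2<2^{\aleph_1}<2^{\aleph_2}$. We also do not know whether Theorem 6 has an analogue at successor cardinals.
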